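\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\mA}{\mathcal{A}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\bZ}{\boldsymbol{Z}}
\newcommand{\bU}{\boldsymbol{U}}
\newcommand{\bV}{\boldsymbol{V}}

\begin{document}

\title{A Chain-Rule Proof of the Clique-Entropy Bound for Zero-Error Network Function Computation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the expected number of bits that the edges of a directed acyclic network must carry so that a sink node can evaluate a function of correlated sources without error. Guang, Yang and Zhang bounded this quantity from below by the clique entropy of a characteristic graph, and sharpened the bound by varying the source distribution. We give a short, self-contained proof of the sharpened bound in full generality. We first observe that the messages on a cut set, together with the sources that bypass it, determine certain restrictions of the target function. Two applications of the chain rule then place an explicit sum of two conditional entropies between the total rate of the cut set and the clique entropy. No graph products, colorings, chromatic entropy or graph entropy are needed. We also show that this sum equals the clique entropy, so that evaluating the sharpened bound is a concave maximization.
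\end{abstract}

\section{Introduction}

This paper concerns a converse theorem for network function computation. The source nodes of a directed acyclic network $\mN$ observe independent repetitions of a random vector $X_S$, and one sink node must output the value of a target function $f$ at every repetition, with no error allowed. Each edge uses a uniquely-decodable code. The \emph{computing capacity} $\mathcal{C}(\mN,X_S,f)$ is the least asymptotic load of the busiest edge, in expected bits per function value. The main result of Guang, Yang and Zhang~\cite{GYZ} is a lower bound on $\mathcal{C}(\mN,X_S,f)$ in terms of clique entropy, given in a basic form~\cite[Theorem~1]{GYZ} and an improved form~\cite[Theorem~3]{GYZ}. Our purpose is to prove both by one elementary argument.

\subsection{Related Works}

Cut-set bounds for function computation were studied by Appuswamy \textit{et al.}~\cite{AFKZ} for fixed-length codes, and by Kowshik and Kumar~\cite{KK} in both the worst case and the average case. Huang \textit{et al.}~\cite{HTYG} obtained a bound valid for all networks by fixing the sources that reach the sink node both through and around a cut set. Guang \textit{et al.}~\cite{GYYL} refined that bound by strong partitions. For variable-length codes on a diamond network with independent sources, Tripathy and Ramamoorthy~\cite{TR} bounded the entropy of the received messages by splitting off the function value and then conditioning on the shared source. Step~2 of our proof extends this order of conditioning to an arbitrary strong partition.

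Clique entropy is due to Alon and Orlitsky~\cite{AO}; it has recently been applied to computation broadcast by Malak \textit{et al.}~\cite{MKD}. The only earlier proof known to us of the bound considered here is the original one~\cite{GYZ}. That proof defines a characteristic graph on blocks of length $k$, shows that every admissible code colors it, and shows that it contains the $k$-fold AND product of the single-letter graph~\cite[Lemmas~9 and~10]{GYZ}. It then passes from chromatic entropy through graph entropy to clique entropy. Finally, it proves that clique entropy is additive over AND products~\cite[Lemma~7]{GYZ}, using a complementation identity and the additivity of graph entropy over OR products. These last two stages rest on results imported from~\cite{AO}.

Besides the idea from~\cite{TR}, we use three earlier ideas. Our only lemma is the cut-set argument of~\cite{HTYG}, which also appears as the first case in the proof of~\cite[Lemma~10]{GYZ}; we phrase it as rerunning the decoder with altered side information, as Kuzuoka and Watanabe~\cite{KW} do for a single link. The observation that the rates on a cut set depend only on certain marginals comes from the proof of~\cite[Theorem~3]{GYZ}. The nested structure of the characteristic graph is used in~\cite[Appendix~G]{GYZ} to find its clique number. What we add is that this structure, read as an order for the chain rule, proves the converse directly. Neither the graph on blocks nor any theorem on graph entropies is then required.

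\subsection{Contributions and Organization of the Paper}

\begin{itemize}
\item Section~\ref{sec:model} fixes the model and the class of codes.
\item Section~\ref{sec:prep} recalls clique entropy and proves the cut-set lemma.
\item Section~\ref{sec:bound} states the lower bound and proves it in three short steps. Apart from the basic rules for Shannon entropy, the only outside fact used is that the expected length of a uniquely-decodable code is at least its entropy.
\item Section~\ref{sec:closed}, which the proof does not need, gives the bound in closed form. As an illustration, we derive by hand the value for the diamond network that was found by computer in~\cite{GYZ}.
\item Section~\ref{sec:disc} explains where the saving comes from.
\end{itemize}

\section{Preliminaries}\label{sec:model}

\subsection{Model of Network Function Computation}

We follow the model of~\cite{GYZ}. A network $\mN$ is a finite directed acyclic graph with edge set $\mE$, a set $S$ of source nodes without incoming edges, and a sink node $\rho\notin S$ that every node can reach. The target function $f$ is defined on $\mA^S$ for a finite alphabet $\mA$. The sources form a random vector $X_S$ that takes every value in $\mA^S$ with positive probability.

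A subscript $M\subseteq S$ selects the coordinates in $M$; if $M$ is empty, the result is a constant. Boldface denotes blocks of length $k$. Thus $\bx\in\mA^{k\times M}$ is a matrix with rows $x^{(1)},\ldots,x^{(k)}\in\mA^M$, and the rows of $\bX_S$ are independent copies of $X_S$. Logarithms are to base $2$.

\subsection{Uniquely-Decodable Codes}

A \emph{$k$-shot code} assigns to each edge $e$ a local encoding function whose image is a binary uniquely-decodable code. Its argument is the source block observed at the tail of $e$ if that node is a source node, and the messages entering the tail otherwise. A decoding function acts on the messages entering $\rho$. We write $g_e(\bx)$ for the message on $e$ when the input is $\bx\in\mA^{k\times S}$, and $g_D=(g_e:e\in D)$ for $D\subseteq\mE$.

The code is \emph{admissible} if the decoder outputs $\big(f(x^{(t)})\big)_{t=1}^k$ on every input $\bx$. As $X_S$ has full support, this is the same as having error probability zero. The rate $R_e$ of an edge is the expected length of $g_e(\bX_S)$ divided by $k$, and
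\[
\mathcal{C}(\mN,X_S,f)\triangleq\inf\,\max_{e\in\mE}R_e,
\]
where the infimum is over all $k$ and all admissible $k$-shot codes. Unique decodability gives~\cite[Ch.~5]{CT}
\begin{equation}\label{eq:length}
kR_e\geq H\big(g_e(\bX_S)\big).
\end{equation}

\section{Preparatory Results}\label{sec:prep}

\subsection{Clique Entropy}

Let $Z$ be a random vertex of a finite undirected graph $G$. The \emph{clique entropy}~\cite{AO} is
\[
H_\omega(G,Z)\triangleq\max_W H(Z|W),
\]
where $W$ ranges over the random cliques of $G$, jointly distributed with $Z$, such that $Z\in W$ with probability one. We use nothing about $H_\omega$ beyond this definition.

\subsection{A Cut-Set Lemma}

For $D\subseteq\mE$, let $K_D$ be the set of source nodes with a path, possibly of length zero, to the tail of an edge in $D$. Let $I_D\subseteq K_D$ be the set of source nodes all of whose paths to $\rho$ meet $D$. We call $D$ a \emph{cut set} if $I_D\neq\emptyset$. Since $g_D$ depends only on the sources in $K_D$, the notation $g_D(\bx)$ makes sense for $\bx\in\mA^{k\times M}$ whenever $M\supseteq K_D$.

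For $a\in\mA^M$, the \emph{restriction} $f(a,\cdot)$ is the function $d\mapsto f(a,d)$ on $\mA^{S\setminus M}$. For $M=S$ it is just the value $f(a)$.

\begin{lemma}\label{lem:cut}
Fix an admissible $k$-shot code, an edge set $D$, and a set $M$ with $K_D\subseteq M\subseteq S$. For $\bx\in\mA^{k\times M}$, the pair $\big(g_D(\bx),\bx_{M\setminus I_D}\big)$ determines the restrictions $f(x^{(t)},\cdot)$, $1\leq t\leq k$.
\end{lemma}

\begin{IEEEproof}
Consider the nodes that can reach $\rho$ without using $D$, including $\rho$ itself. The source nodes among them are those in $S\setminus I_D$, and an edge entering one of them either lies in $D$ or leaves another of them. By running the code at these nodes in topological order, we can therefore compute the decoder's output from the messages on $D$ and the source blocks of $S\setminus I_D$.

Given $d\in\mA^{S\setminus M}$, do this for the input with rows $(x^{(t)},d)$. The messages on $D$ are $g_D(\bx)$, the source blocks of $S\setminus I_D$ are given by $\bx_{M\setminus I_D}$ and $d$, and the output is $\big(f(x^{(t)},d)\big)_{t=1}^k$. Letting $d$ vary proves the lemma.
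\end{IEEEproof}

\section{Lower Bound on the Computing Capacity}\label{sec:bound}

\subsection{Lower Bound}

\begin{definition}[\cite{GYYL,GZ}]
A partition $\mP_C=\{C_1,\ldots,C_m\}$ of a cut set $C$ is \emph{strong} if every $C_\ell$ is a cut set and $I_{C_j}\cap K_{C_\ell}=\emptyset$ whenever $j\neq\ell$.
\end{definition}

Given a strong partition, put $K=K_C$, $I=I_C$, $I_\ell=I_{C_\ell}$, and
\[
J=K\setminus I,\qquad L=I\setminus(I_1\cup\cdots\cup I_m),\qquad M_\ell=I_\ell\cup L\cup J.
\]
Then $K$ is the disjoint union of $I_1,\ldots,I_m,L,J$. The set $K_{C_\ell}$ lies in $K$ and avoids $I_j$ for $j\neq\ell$, so
\begin{equation}\label{eq:local}
K_{C_\ell}\subseteq M_\ell .
\end{equation}
To each $a\in\mA^K$ we attach two labels,
\[
u(a)\triangleq f(a,\cdot)\qquad\text{and}\qquad v(a)\triangleq\big(f(a_{M_\ell},\cdot):1\leq\ell\leq m\big).
\]

\begin{definition}[{\cite[Definition~4]{GYZ}}]\label{def:graph}
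The \emph{characteristic graph} $G_{\mP_C}$ has vertex set $\mA^K$. Vertices $a$ and $b$ are adjacent exactly when $a_J=b_J$ and either
\begin{enumerate}
\item $u(a)\neq u(b)$; or
\item $u(a)=u(b)$, $a_L=b_L$ and $v(a)\neq v(b)$.
\end{enumerate}
\end{definition}

In~\cite{GYZ} the same conditions are written with two equivalence relations. There, $a_I$ and $b_I$ are \emph{$(I,a_J)$-equivalent} if $f(a_I,a_J,d)=f(b_I,a_J,d)$ for all $d\in\mA^{S\setminus K}$. When $a_J=b_J$, this says that $u(a)=u(b)$. Further, $a_{I_\ell}$ and $b_{I_\ell}$ are \emph{$(I_\ell,a_L,a_J)$-equivalent} if $(a_{I_\ell},a_L,c)$ and $(b_{I_\ell},a_L,c)$ are $(I,a_J)$-equivalent for all $c\in\mA^{K\setminus M_\ell}$. When $a_J=b_J$ and $a_L=b_L$, this says that $f(a_{M_\ell},\cdot)=f(b_{M_\ell},\cdot)$, because $(c,d)$ ranges over $\mA^{S\setminus M_\ell}$.

For a random vector $Z$ in $\mA^K$, we write $Z\overset{\mP_C}{\sim}X_K$ if $Z_{M_\ell}$ has the same distribution as $X_{M_\ell}$ for each~$\ell$.

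\begin{theorem}[Guang, Yang and Zhang]\label{thm:main}
For every admissible code, every cut set $C$, every strong partition $\mP_C$ of $C$ and every $Z\overset{\mP_C}{\sim}X_{K_C}$,
\begin{equation}\label{eq:sumrate}
\sum_{e\in C}R_e\geq H_\omega(G_{\mP_C},Z).
\end{equation}
Consequently,
\begin{equation}\label{eq:main}
\mathcal{C}(\mN,X_S,f)\geq\max_{(C,\mP_C)}\ \sup_{Z\overset{\mP_C}{\sim}X_{K_C}}\frac{H_\omega(G_{\mP_C},Z)}{|C|}.
\end{equation}
\end{theorem}

Taking $Z=X_{K_C}$ in~\eqref{eq:main} gives~\cite[Theorem~1]{GYZ}. Restricting the supremum to vectors $Z$ of full support gives the improved bound~\cite[Theorem~3]{GYZ}.

\subsection{Proof of Theorem~\ref{thm:main}}

Let $U=u(Z)$ and $V=v(Z)$, and define
\begin{equation}\label{eq:phi}
\Phi(Z)\triangleq H(U|Z_J)+H(V|Z_J,U,Z_L).
\end{equation}
Let $k$ be the block length of the code, let $(\bZ,\bU,\bV)$ consist of $k$ independent copies of $(Z,U,V)$, and put $Y=g_C(\bZ)$. We prove, from left to right, that
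\begin{equation}\label{eq:three}
\sum_{e\in C}R_e\ \geq\ \frac1kH(Y)\ \geq\ \Phi(Z)\ \geq\ H_\omega(G_{\mP_C},Z).
\end{equation}

\textbf{Step 1.} By~\eqref{eq:local}, the message on an edge $e\in C_\ell$ depends only on the sources in $M_\ell$. Hence $g_e(\bZ)$ and $g_e(\bX_S)$ have the same distribution, and~\eqref{eq:length} gives
\[
k\sum_{e\in C}R_e\geq\sum_{e\in C}H\big(g_e(\bZ)\big)\geq H(Y).
\]

\textbf{Step 2.} By Lemma~\ref{lem:cut} with $(D,M)=(C,K)$, the pair $(Y,\bZ_J)$ determines $\bU$. By the same lemma with $(D,M)=(C_\ell,M_\ell)$ for each $\ell$, the triple $(Y,\bZ_J,\bZ_L)$ determines $\bV$. Therefore
\begin{align*}
H(Y)\geq H(Y|\bZ_J)&=H(\bU|\bZ_J)+H(Y|\bZ_J,\bU)\\
&\geq H(\bU|\bZ_J)+H(Y|\bZ_J,\bU,\bZ_L)\\
&\geq H(\bU|\bZ_J)+H(\bV|\bZ_J,\bU,\bZ_L)=k\,\Phi(Z),
\end{align*}
where the last equality holds because the $k$ copies are independent.

\textbf{Step 3.} By Definition~\ref{def:graph}, all members of a clique agree on $J$, members with the same label $u$ agree on $L$, and members with the same labels $u$ and $v$ are equal. So if $W$ is a random clique containing $Z$, then $W$ determines $Z_J$, the pair $(W,U)$ determines $Z_L$, and the triple $(W,U,V)$ determines $Z$. Therefore
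\[
H(Z|W)=H(U|W)+H(V|W,U)\leq H(U|Z_J)+H(V|Z_J,U,Z_L)=\Phi(Z).
\]

Maximizing over $W$ completes~\eqref{eq:three}, and so proves~\eqref{eq:sumrate}. Since $|C|\max_{e\in\mE}R_e\geq\sum_{e\in C}R_e$ for every code, \eqref{eq:main} follows.\hfill$\blacksquare$

\section{The Lower Bound in Closed Form}\label{sec:closed}

Guang, Yang and Zhang suggest computing the clique entropy by a hierarchical decomposition of the characteristic graph, and announce an explicit outer bound on the rate region for a later paper~\cite[Section~VI]{GYZ}. We claim no priority for that idea, but record that the quantity in~\eqref{eq:phi} is already the required formula.

\begin{prop}\label{prop:closed}
Every random vector $Z$ in $\mA^K$ satisfies $H_\omega(G_{\mP_C},Z)=\Phi(Z)$.
\end{prop}
\begin{IEEEproof}
The proof is given in the Appendix.
\end{IEEEproof}

Conditional entropy is concave in the joint distribution, so $\Phi(Z)$ is concave in the distribution of $Z$. The supremum in~\eqref{eq:main} is thus the maximum of an explicit continuous concave function over a polytope.

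\begin{example}
In the diamond network of~\cite{GYZ}, source nodes $\sigma_1,\sigma_2$ feed one relay, source nodes $\sigma_2,\sigma_3$ feed another, and each relay has one edge to $\rho$. The sources are independent uniform bits, and $f$ is their sum over the integers. Let $C$ consist of the two edges into $\rho$, partitioned into singletons. Then $J=\emptyset$, $L=\{\sigma_2\}$ and $U=Z_1+Z_2+Z_3$, while $V$ is equivalent to $(Z_1+Z_2,Z_2+Z_3)$. Hence
\[
\Phi(Z)=H(U)+H(Z|U,Z_2).
\]
The constraint on $Z$ is that $(Z_1,Z_2)$ and $(Z_2,Z_3)$ are uniform, so its distribution is specified by the two numbers $p_b=\Pr\{Z_1\neq Z_3\,|\,Z_2=b\}$. Complementing all three bits exchanges $p_0$ and $p_1$ and preserves $\Phi$. By concavity, we may take $p_0=p_1=p$ when maximizing. Then $U$ has distribution $\frac14(1-p,\,1+p,\,1+p,\,1-p)$, and $H(Z|U,Z_2)=p$. With $q=(1+p)/2$ and $h$ the binary entropy function,
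\[
\Phi(Z)=h(q)+2q.
\]
The true sources have $q=3/4$ and give the bound $\frac74-\frac38\log3$. The maximum of $\Phi$ is $\log5$, at $q=4/5$, and gives the bound $\frac12\log5$. These are the values in~\cite[Examples~2 and~3]{GYZ}.
\end{example}

\section{Discussion}\label{sec:disc}

We have derived the basic and the improved clique-entropy bounds from one cut-set lemma and the chain rule. The proof rests on the order $Z_J,U,Z_L,V$. Given the preceding terms, the messages on the cut set determine the second and fourth terms, whereas a clique determines the first and third. The same two conditional entropies therefore bound the rate from below and the clique entropy from above. The code appears only in Steps~1 and~2, and the graph appears only in Step~3, at block length one. This is why no product of graphs, and no additivity theorem for a graph entropy, has to be considered.

\appendix[Proof of Proposition~\ref{prop:closed}]

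By Step~3, it suffices to exhibit a random clique with conditional entropy at least $\Phi(Z)$. We use the standard device behind the functional representation lemma~\cite{EK}, which is to sample an outcome in advance for every value of a conditioning variable. All conditional distributions below are those of $(Z_J,U,Z_L,V,Z)$, and each draw uses fresh randomness.

Draw $j$ from $P_{Z_J}$. For each value $\alpha$ of $U$ that is possible given $j$, draw $\lambda_\alpha$ from $P_{Z_L|Z_J,U}(\cdot|j,\alpha)$. For each value $\beta$ of $V$ that is possible given $(j,\alpha,\lambda_\alpha)$, draw a vertex $z_{\alpha\beta}$ from $P_{Z|Z_J,U,Z_L,V}(\cdot|j,\alpha,\lambda_\alpha,\beta)$. Let $T$ record all these draws, and let $W$ be the set of the vertices $z_{\alpha\beta}$. These vertices agree on $J$. Two with different $\alpha$ satisfy condition~1) of Definition~\ref{def:graph}, and two with the same $\alpha$ and different $\beta$ satisfy condition~2). So $W$ is a clique.

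Now draw $U'$ from $P_{U|Z_J}(\cdot|j)$, draw $V'$ from $P_{V|Z_J,U,Z_L}(\cdot|j,U',\lambda_{U'})$, and put $Z'=z_{U'V'}\in W$. Given its predecessors, each entry of $(j,U',\lambda_{U'},V',Z')$ has the same conditional distribution as the corresponding entry of $(Z_J,U,Z_L,V,Z)$. In particular, $Z'$ is distributed as $Z$. Since $T$ determines $W$,
\[
H_\omega(G_{\mP_C},Z)\geq H(Z'|W)\geq H(Z'|T)=H(U'|T)+H(V'|T,U')=\Phi(Z).
\]
This proves the proposition.

\end{document}
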